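\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\jap}[1]{\langle{#1}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\proj}[1]{\lvert{#1}\rangle\langle{#1}\rvert}
\newcommand{\sk}[1]{#1^{(\kappa)}}
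\newcommand{\Hh}{\widehat{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title{The Fermi Golden Rule at many-body break-up thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$-body Schr\"odinger operators with short-range interactions whose essential spectrum begins with the break-up into $n\geq3$ clusters, no subsystem having a virtual level. We prove that a simple eigenvalue at this threshold, once pushed into the continuum by a weak electric or magnetic perturbation, obeys an exponential decay law uniformly in time. The position $x_0$ and the width $\Gamma$ of the resonance satisfy $\Gamma=(\Gamma_0+o(1))\,x_0^{(3n-5)/2}$. The constant $\Gamma_0$ is explicit, does not depend on the perturbation, and is strictly positive for ground states. We also treat symmetry sectors, and we obtain low energy and large time asymptotics of Jensen--Kato type at such thresholds.
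\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The objects of this paper are $N$-body Schr\"odinger operators
\begin{equation}\label{H}
H_\lambda=(P-\lambda A)^2+V+\lambda W-\Sigma_\lambda
\end{equation}
on $L^2(X)$. Here $P=-i\nabla$, and $X$ is the configuration space of $N$ particles in $\bR^3$, taken relative to their centre of mass or to one particle of infinite mass. The potentials $V$, $W$ and the magnetic potential $A$ are sums of few-body terms, each decaying faster than the inverse square of its argument. The constant $\Sigma_\lambda$ puts the bottom of the essential spectrum at zero. We suppose that at this energy the system breaks up into $n$ bound clusters, and that no subsystem is on the verge of forming a larger cluster; see Assumptions~\ref{A1} and~\ref{A2}. The relative motion of the clusters takes place in dimension $d=3(n-1)$.

For $n\geq3$ such systems are called Borromean. They model two-neutron halo nuclei \cite{Zh} and weakly bound atomic trimers, and in them threshold eigenvalues are the rule. Indeed, a ground state absorbed at a two-cluster threshold spreads out and leaves only a zero resonance \cite{KS}, whereas for $n\geq3$ it arrives at the threshold as a square integrable function. The latter fact is known when all clusters are single particles \cite{Gr,BBV}. For composite clusters it is part of Theorem~\ref{ground} below.

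Let zero be a simple eigenvalue of $H_0$, with normalized eigenfunction $\psi_0$. We ask how $\psi_0$ decays when the perturbation is switched on. For a single particle this question was studied by Jensen and Nenciu \cite{JN} for electric perturbations, and by Exner, Jensen and Kova\v r\'\i k \cite{EJK} for magnetic ones. Our main result, Theorem~\ref{main}, answers it for all $N\geq n\geq3$. It states that, for some $p>0$,
\begin{equation}\label{law}
\ip{\psi_0}{e^{-itH_\lambda}\psi_0}=e^{-it(x_0(\lambda)-i\Gamma(\lambda))}+\cO(\abs{\lambda}^p)
\end{equation}
uniformly in $t\geq0$. If $x_0(\lambda)\leq0$, the state remains bound. If $x_0(\lambda)>0$, then
\begin{equation}\label{rule}
\Gamma(\lambda)=\bigl(\Gamma_0+\cO(\abs{\lambda}^p)\bigr)\,x_0(\lambda)^{(3n-5)/2},
\qquad
\Gamma_0=\frac{\pi\abs{S^{d-1}}}{2(2\pi)^d}\,\Bigl\lvert\int_X\Phi_0\,I_0\,\psi_0\,dx\Bigr\rvert^2 .
\end{equation}
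Here $\Phi_0$ is the product of the cluster ground states and $I_0$ is the interaction between the clusters. Thus \eqref{rule} has the form of the Fermi Golden Rule, a density of states times a squared matrix element, but the perturbation enters only through $x_0(\lambda)$.

We do not need to assume that any expansion coefficient is nonzero in order to prove \eqref{law}. For a ground state we show that $\Gamma_0>0$. For example, any nonzero magnetic field turns a threshold ground state with $n=N$ into a resonance whose width has the exact order $\abs{\lambda}^{3N-5}$, to be compared with $\abs{\lambda}^3$ in \cite{EJK}. In a symmetry sector the exponent in \eqref{rule} increases by the least degree $\ell$ of a polynomial with the given symmetry. For the complete break-up of $N$ identical particles the exponent is therefore $\Delta-\frac52$, where $\Delta=\frac32N+\ell$ is their lowest energy in a harmonic trap of unit frequency, without interactions. This is the law derived on physical grounds by Son, Stephanov and Yee \cite{SSY}. It goes back to the threshold laws of Wigner \cite{Wi} and Delves \cite{De}.

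The proofs in \cite{JN,EJK} start from the resolvent expansions of Jensen and Kato \cite{JK}. That route is not available here, since the interactions do not decay along the collision planes. Instead we use that these planes have codimension at least three, so that the interactions become small on large length scales. A renormalization argument for the heat semigroup carries a localized vector to the length scale $E^{-1/2}$. On that scale a Mourre estimate holds uniformly as $E\downarrow0$, and it turns the information on the semigroup into pointwise asymptotics of the spectral density at energy $E$. A second consequence is the sharp local decay rate $t^{-\ell-3(n-1)/2}$ when the threshold is not an eigenvalue, see Theorem~\ref{decay}.

We add some remarks on earlier work. Away from thresholds, the Fermi Golden Rule and the exponential decay law for $N$-body systems are due to Simon \cite{Si}, Hunziker \cite{Hu} and Orth \cite{Or}. One-body thresholds in other dimensions are treated in \cite{Je,JN,BK}. The $N$-body resolvent near two-cluster thresholds was analyzed by Wang \cite{Wa} and by Skibsted and Wang \cite{SW}. For three or more clusters, the results known to us concern the discrete spectrum and the threshold eigenfunction itself. In particular, for $n=N$ the integral in \eqref{rule} appears in \cite{BB} as the coefficient of the tail of $\psi_0$. We are not aware of an earlier proof of a decay law or of spectral density asymptotics at such a threshold. The renormalization scheme is adapted from Bricmont, Kupiainen and Lin \cite{BKL}. Rescaled Mourre estimates were used for one-body problems at low energy by Bony and H\"afner \cite{BH} and by Bouclet and Burq \cite{BoBu}.

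Section~\ref{sec-not} contains the hypotheses and the basic form estimates. The threshold asymptotics are proved in Section~\ref{sec-exp}, and Section~\ref{sec-SLFG} reduces the perturbation problem to a scalar function. The main results are stated and proved in Section~\ref{sec-main}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Notation, definitions, and assumptions}\label{sec-not}

Let $X=Y\oplus\Xi$ be an orthogonal decomposition of a Euclidean space, with $d=\dim Y\geq3$. We write $x=(y,\xi)$, $P=(P_y,P_\xi)$ and $\jap{x}=(1+\abs{x}^2)^{1/2}$. Inner products are linear in the second argument. For an operator or form $Q$ we put $Q[g,f]=\ip{g}{Qf}$ and $Q[f]=Q[f,f]$.

We are given finitely many subspaces $X^\alpha\subset X$, and $x^\alpha$ denotes the orthogonal projection of $x$ onto $X^\alpha$. An index $\alpha$ is \emph{internal} if $X^\alpha\subset\Xi$. The other indices are \emph{external}, and for them we require that the map $Y\ni y\mapsto y^\alpha$ have rank at least three. In the $N$-body problem $X$ carries the mass metric, $\xi$ collects the internal coordinates of the clusters, and $y$ the relative positions of their centres. A pair of particles from different clusters gives an external index of rank three.

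\begin{assumption}\label{A1}\
\begin{enumerate}[(1)]
\item $V=\sum_\alpha V_\alpha(x^\alpha)$, $W=\sum_\alpha W_\alpha(x^\alpha)$ and $A=\sum_\alpha A_\alpha(x^\alpha)$, with smooth functions $V_\alpha,W_\alpha\colon X^\alpha\to\bR$ and $A_\alpha\colon X^\alpha\to X^\alpha$. For some $\delta>2$ and all $j\geq0$ their derivatives of order $j$ are $\cO(\jap{x^\alpha}^{-\delta-j})$.
\item Let $\Sigma_\lambda$ be the bottom of the spectrum of the operator $(P_\xi-\lambda A_{\rm int})^2+V_{\rm int}+\lambda W_{\rm int}$ on $L^2(\Xi)$, formed with the internal terms only. Then $\Sigma_0$ is an isolated eigenvalue of this operator at $\lambda=0$.
\end{enumerate}
\end{assumption}

Throughout, $\lambda$ is real and small. We write the operator in (2) as $h_\lambda+\Sigma_\lambda$. Zero is a simple isolated eigenvalue of $h_\lambda$. Let $\Phi_0>0$ be the normalized ground state of $h_0$, and let $\Phi_\lambda=\Phi_0+\cO(\lambda)$ be its normalized projection onto $\ker h_\lambda$. By the Combes--Thomas argument \cite{CT} and elliptic regularity, $\Phi_\lambda$ and its derivatives decay exponentially, uniformly in $\lambda$. With $H_\lambda$ given by \eqref{H}, we set
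\[
T_\lambda=P_y^2+h_\lambda,\qquad I_\lambda=H_\lambda-T_\lambda,\qquad
\Pi_\lambda=1\otimes\proj{\Phi_\lambda},\qquad \Pi_\lambda^\perp=1-\Pi_\lambda .
\]
The index $\lambda$ is often omitted. The case $\Xi=\{0\}$ of complete break-up is included; there $\Sigma=0$, $\Phi=1$ and $\Pi=1$.

To include symmetries, let $G$ be a compact subgroup of $O(Y)\times O(\Xi)$ whose natural action $U_g$ commutes with all $H_\lambda$ and $T_\lambda$. Let $\cS=\int_Ga(g)U_g\,dg$, $a\in C(G)$, be an orthogonal projection which does not annihilate all polynomials in $y$. All spectral statements refer to the space $\cH=\cS L^2(X)$. We denote by $\ell$ the least degree of a polynomial in $y$ which is not annihilated by $\cS$, and put
\[
\nu=\ell+\frac d2-1,\qquad \Psi_\omega(x)=\frac{(\omega\cdot y)^\ell}{\ell!}\,\Phi(\xi),\quad \omega\in S^{d-1}\subset Y.
\]
Without symmetry, $\cH=L^2(X)$, $\ell=0$ and $\Psi_\omega=\Phi$. Since $\Phi$ is $G$-invariant, every $f\in\cH$ which decays exponentially in $y$ satisfies
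\begin{equation}\label{moments}
\ip{q\otimes\Phi}{f}=0\quad\text{for all polynomials $q$ of degree less than $\ell$.}
\end{equation}

\begin{assumption}\label{A2}\
\begin{enumerate}[(1)]
\item $\nu>1$. As $2\nu$ is an integer, this means $\nu\geq\frac32$.
\item For some $\varepsilon>0$ the operator $T_0+(1+\varepsilon)I_0$ has no negative essential spectrum.
\end{enumerate}
\end{assumption}

\begin{rem}
In the $N$-body problem $\nu=\ell+(3n-5)/2$. Hence (1) holds for all $n\geq3$, and also for $n=2$ if $\ell\geq1$. By the HVZ theorem, (2) is a condition on proper subsystems only. It says that a slight increase of the forces between the clusters creates no lower threshold. This is what we mean by the absence of virtual levels. Corollary~\ref{three} gives a class of systems for which it holds automatically.
\end{rem}

Assumptions~\ref{A1} and~\ref{A2} are in force from now on. Let $\cE$ be the set of smooth $\chi\in\cH$ such that $\abs{\partial^\beta\chi(x)}\leq C_\beta e^{-\theta\abs{x}}$ for some $\theta>0$ and all $\beta$. A finite sum $K=\sum_i\proj{\chi_i}$ with $\chi_i\in\cE$ is called \emph{admissible}. For external $\alpha$, Hardy's inequality in three of the variables gives
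\begin{equation}\label{hardy}
\norm{\abs{y^\alpha}^{-s}f}\leq C_s\norm{\abs{P_y}^sf},\qquad 0\leq s<\tfrac32 .
\end{equation}
The same holds with $y$ in place of $y^\alpha$.

Fix $0<\gamma<\min\{\delta-2,\frac14\}$. We call a symmetric form $Q$ on $H^1(X)$ \emph{negligible}, with constant $C_0$, if $\abs{Q[g,f]}\leq C_0\norm{g}_{H^1}\norm{f}_{H^1}$ and
\begin{equation}\label{negl}
\abs{Q[g,\Pi f]}\leq C_0\norm{P_yg}\,\norm{\abs{P_y}^{1+s}\Pi f},\qquad s\in\{0,\gamma\}.
\end{equation}
The spectral gap of $h$ implies $\norm{P_yf}^2+\norm{\Pi^\perp f}_{H^1}^2\leq CT[f]$. Splitting $f$ and $g$ by means of $\Pi$, we see that a negligible form satisfies
\begin{equation}\label{Tbound}
\abs{Q[g,f]}\leq C\,T[g]^{1/2}\,T[f]^{1/2}.
\end{equation}

Let $\Lambda_y=\frac12(y\cdot P_y+P_y\cdot y)$, and define $\Lambda_\xi$ in the same way. We use the conjugate operator
\[
\Lambda=\Lambda_y+\Pi^\perp\Lambda_\xi\Pi^\perp=\Lambda_y+\Lambda_\xi+B,\qquad \ad Q=i[Q,\Lambda].
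\]
Here $B$ acts on $\xi$ only and has an integral kernel in the Schwartz class. Hence $\Lambda$ is self-adjoint. It commutes with $\cS$ and with dilations in $y$.

\begin{lem}\label{lem-negl}
Let $K$ be admissible. Then $I$, $K$ and
\[
Q_j=\ad^j(H+K)-2^jP_y^2\Pi,\qquad j\geq0,
\]
are negligible, uniformly in $\lambda$.
\end{lem}

\begin{proof}
We have $\ad^jP_y^2=2^jP_y^2$, and $P_y^2\Pi^\perp$ vanishes on the range of $\Pi$. So does $\ad^jh$, since both $h$ and $\Pi^\perp\Lambda_\xi\Pi^\perp$ annihilate $\Phi$. These terms are bounded forms on $H^1$, hence negligible. The operator $\ad^jK$ has finite rank and a Schwartz class kernel, so it is negligible by \eqref{hardy}.

Finally, $\ad^jI$ is a finite sum of terms $B_1I'B_2$. Each $B_i$ is the identity or an operator in $\xi$ with a Schwartz class kernel, and $I'$ is a first order differential operator with coefficients bounded by $C\sum_{\alpha\ \rm ext}\jap{x^\alpha}^{-\delta}$. Such terms are bounded forms on $H^1$. Let $\Pi f=u\otimes\Phi$. Since $\jap{x^\alpha}^{-\delta}\leq C\jap{y^\alpha}^{-\delta}\jap{\xi}^\delta$, we have
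\begin{equation}\label{fibre}
\norm{(B_1I'B_2\Pi f)(y,\cdot)}_{L^2(\Xi)}\leq C\sum_{\alpha\ \rm ext}\jap{y^\alpha}^{-2-\gamma}\bigl(\abs{u(y)}+\abs{\nabla u(y)}\bigr).
\end{equation}
Now \eqref{negl} follows from \eqref{hardy}, applied with exponent $1$ to $g$, with exponent $1+s$ to $u$, and with exponent $s$ to $\nabla u$.
\end{proof}

\begin{lem}\label{lem-split}
Let $Q$ be negligible with constant $C_0$. Suppose that $T+Q\geq cT-\eta-K'$ on $\cH$, where $0<c\leq1$, $\eta\geq0$, and $K'$ is bounded. Let $r^2>0$ be smaller than the spectral gap of $h$, and put $f_<=\mathbf 1(\abs{P_y}\leq r)\Pi f$ and $f_>=f-f_<$. Then
\[
(T+Q)[f]\geq\bigl(c-2C_0r^\gamma-\eta r^{-2}\bigr)T[f]-K'[f_>].
\]
\end{lem}

\begin{proof}
We have $T[f]=T[f_<]+T[f_>]$ and $\norm{f_>}^2\leq r^{-2}T[f]$. By \eqref{negl}, the difference $Q[f]-Q[f_>]=Q[f,f_<]+Q[f_<,f_>]$ is at most $2C_0r^\gamma T[f]$ in modulus. It remains to apply the hypothesis to $f_>$.
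\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Threshold expansions}\label{sec-exp}

We call $L=H_\lambda+K$ \emph{regular} if $K$ is admissible and $L\geq cT_\lambda$ for some $c>0$. Until Lemma~\ref{lem-reg} we consider a regular $L$ and a vector $\chi\in\cE$, and Assumption~\ref{A2}(2) is not used. All constants depend only on $c$, on the data in Section~\ref{sec-not}, and on the bounds for $\chi$ and for the vectors defining $K$. In particular, they are uniform in $\lambda$.

For $0<\kappa\leq1$ let $(D_\kappa f)(y,\xi)=\kappa^{-d/2}f(y/\kappa,\xi)$ and $\sk Q=\kappa^{-2}D_\kappa QD_\kappa^{-1}$. Thus $\sk T=P_y^2+\kappa^{-2}h$. We set
\[
R_\kappa=(\sk L+1)^{-1},\qquad R_0=(P_y^2+1)^{-1}\Pi .
\]

\begin{lem}\label{lem-res}
For all $j\geq0$,
\[
\norm{R_\kappa-R_0}\leq C\kappa^\gamma,\qquad
\norm{\ad R_\kappa+2R_\kappa(1-R_\kappa)}\leq C\kappa^\gamma,\qquad
\norm{\ad^jR_\kappa}\leq C_j .
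\]
\end{lem}

\begin{proof}
Put $\Theta=(\sk T+1)^{1/2}$. Regularity gives $\norm{\Theta R_\kappa\Theta}\leq C$, and the gap of $h$ gives $\norm{\Theta^{-1}\Pi^\perp}\leq C\kappa$. For negligible $Q$, scaling \eqref{Tbound} and \eqref{negl} yields
\begin{equation}\label{scaled}
\norm{\Theta^{-1}\sk Q\Theta^{-1}}\leq C,\qquad \norm{\Theta^{-1}\sk QR_0}\leq C\kappa^\gamma .
\end{equation}
From $(\sk L+1)R_0=\Pi+\sk{Q_0}R_0$ we obtain $R_\kappa-R_0=R_\kappa\Pi^\perp-R_\kappa\sk{Q_0}R_0$. Therefore $\norm{\Theta(R_\kappa-R_0)}\leq C\kappa^\gamma$, which proves the first estimate. Combined with \eqref{scaled}, it also shows that $\norm{R_\kappa\sk QR_\kappa}\leq C\kappa^\gamma$ for negligible $Q$. The second estimate now follows from
\[
\ad R_\kappa=-R_\kappa(\ad\sk L)R_\kappa=-R_\kappa\bigl(2\sk L+\sk{Q_1}-2\sk{Q_0}\bigr)R_\kappa .
\]
Finally, $\ad^jR_\kappa$ is a linear combination of products in which factors $R_\kappa$ alternate with commutators $\ad^i\sk L$, and $\norm{\Theta^{-1}(\ad^i\sk L)\Theta^{-1}}\leq C_i$ by \eqref{scaled}. The commutator identities are justified in Appendix~\ref{app}.
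\end{proof}

For $\varphi\in C_c^\infty(\bR)$, the Fourier representation of $\varphi(R_\kappa)$ and Lemma~\ref{lem-res} give
\begin{equation}\label{calculus}
\norm{\varphi(R_\kappa)-\varphi(R_0)}\leq C\kappa^\gamma\int\abs{\tau\widehat\varphi(\tau)}\,d\tau,\qquad
\norm{\ad^j\varphi(R_\kappa)}\leq C_{j,\varphi}.
\end{equation}
Let $\cH_*$ be the space of $f\in\cH$ with $\norm{f}_*=\norm{e^{\jap y}f}<\infty$. Put
\[
Z_\kappa(t)=e^{-t\sk L}-e^{-tP_y^2}\Pi .
\]

\begin{lem}\label{lem-heat}
There is $\bar\kappa>0$ such that for $\kappa\leq\bar\kappa$ and $t\geq0$
\begin{equation}\label{weight}
\norm{e^{2\jap y}e^{-t\sk L}e^{-2\jap y}}\leq e^{4t}.
\end{equation}
Moreover, for $t\in\{1,3\}$,
\[
\norm{Z_\kappa(t)}\leq C\kappa^\gamma,\qquad\norm{\ad^jZ_\kappa(t)}\leq C_j,\qquad
\norm{Z_\kappa(t)f}_*\leq C\kappa^{\gamma/2}\norm{f}_* .
\]
\end{lem}

\begin{proof}
Let $\phi(y)$ be real, smooth, radial and bounded, with $\phi(0)=0$ and $\abs{\nabla\phi}\leq2\kappa$. Then $\re H[e^\phi f,e^{-\phi}f]=H[f]-\norm{\abs{\nabla\phi}f}^2$. For small $\kappa$ the vectors $\chi_i$ defining $K$ satisfy $\norm{\jap y(e^{\pm\phi}-1)\chi_i}\leq C\kappa$. By \eqref{hardy} and regularity it follows that, for small $\kappa$,
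\[
\re L[e^\phi f,e^{-\phi}f]\geq L[f]-C\kappa\norm{P_yf}^2-4\kappa^2\norm f^2\geq-4\kappa^2\norm f^2 .
\]
Differentiating in $t$, we get $\norm{e^\phi e^{-tL}g}\leq e^{4\kappa^2t}\norm{e^\phi g}$. We let $\phi$ increase to $2\jap{\kappa y}-2$ and rescale. This proves \eqref{weight}.

The next two estimates follow from \eqref{calculus}, with $\varphi(r)=e^{t-t/r}$ on $(0,1]$ and $\varphi=0$ on $(-\infty,0]$. The last one follows by interpolation between the bound $C\kappa^\gamma$ in $\cH$ and the uniform bound in $e^{-2\jap y}\cH$.
\end{proof}

We now follow $\chi$ to large length scales. Define
\[
f_\kappa=\kappa^{-\nu-1}D_\kappa e^{-L/\kappa^2}\chi .
\]

\begin{prop}\label{prop-heat}
If $\bar\kappa$ is small enough, the following statements hold for $\kappa\leq\bar\kappa$.
\begin{enumerate}[\rm(a)]
\item $\norm{f_\kappa}_*+\norm{\Lambda^jf_\kappa}\leq C_j$ for all $j$. In particular $\norm{e^{-tL}\chi}\leq C\jap t^{-(\nu+1)/2}$, and $L^{-1}\chi=\int_0^\infty e^{-tL}\chi\,dt$ belongs to $\cH$.
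\item As $t\to\infty$ we have $\ip{\Psi_\omega}{e^{-tL}\chi}=m(\omega)+\cO(t^{-\gamma/2})$, where
\begin{equation}\label{m}
m(\omega)=m(\omega;\chi)=\ip{\Psi_\omega}{\chi}-\ip{(I+K)\Psi_\omega}{L^{-1}\chi}.
\end{equation}
The integrals in \eqref{m} converge absolutely.
\item $\norm{f_\kappa-u_0\otimes\Phi}_*\leq C\kappa^{\gamma/2}$, where
\[
\int_Ye^{-ik\cdot y}u_0(y)\,dy=(-i\abs k)^\ell\, e^{-\abs{k}^2}m(k/\abs k).
\]
\item There is $\chi\in C_c^\infty(X)\cap\cH$ for which $m$ is not identically zero.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the iteration.} The semigroup property gives
\begin{equation}\label{RG}
f_{\kappa/2}=(\cR+\cZ_\kappa)f_\kappa,\qquad
\cR=2^{\nu+1}D_{1/2}\,e^{-3P_y^2}\Pi,\qquad
\cZ_\kappa=2^{\nu+1}D_{1/2}\,Z_\kappa(3).
\end{equation}
By Lemma~\ref{lem-heat} the norm of $\cZ_\kappa$ on $\cH_*$ is $\cO(\kappa^{\gamma/2})$. Let $g_t$ be the heat kernel of $Y$, let $f\in\cH_*$, and write $\Pi f=u\otimes\Phi$. For $j\geq1$,
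\[
(\cR^jf)(y,\xi)=2^{j\ell}\,\Phi(\xi)\int_Yg_{1-4^{-j}}(y-2^{-j}y')\,u(y')\,dy' .
\]
We expand the kernel in powers of $2^{-j}y'$ up to order $\ell$. The terms of order less than $\ell$ vanish by \eqref{moments}. The norm of the remainder in $L^2(e^{2\jap y}dy)$ is at most $C(2^{-j}\abs{y'})^{\ell+1}e^{\abs{y'}/2}$. Replacing $g_{1-4^{-j}}$ by $g_1$ in the term of order $\ell$, we obtain
\begin{equation}\label{power}
\norm{\cR^jf-\cR^\infty f}_*\leq C2^{-j}\norm f_*,
\end{equation}
where $\cR^\infty f=v\otimes\Phi$ and
\begin{equation}\label{Rinf}
\int_Ye^{-ik\cdot y}v(y)\,dy=(-i\abs k)^\ell\,e^{-\abs k^2}\ip{\Psi_{k/\abs k}}{f}.
\end{equation}
In particular, the powers of $\cR$ are uniformly bounded and $\cR^\infty$ is a projection.

Put $\kappa_j=2^{-j}\kappa$. Iterating \eqref{RG} we find
\[
f_{\kappa_j}=\cR^jf_\kappa+\sum_{i=0}^{j-1}\cR^{j-1-i}\cZ_{\kappa_i}f_{\kappa_i}.
\]
Since $\sum_i\kappa_i^{\gamma/2}\leq C\kappa^{\gamma/2}$, the discrete Gronwall inequality yields $\norm{f_{\kappa_j}}_*\leq C\norm{f_\kappa}_*$. Define $f_0=\cR^\infty\bigl(f_\kappa+\sum_{i\geq0}\cZ_{\kappa_i}f_{\kappa_i}\bigr)$. Then \eqref{power} implies
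\begin{equation}\label{conv}
\norm{f_{\kappa_j}-f_0}_*\leq C2^{-j\gamma/2}\norm{f_\kappa}_*,\qquad
\norm{f_0-\cR^\infty f_\kappa}_*\leq C\kappa^{\gamma/2}\norm{f_\kappa}_*,
\end{equation}
with $C$ independent of $\chi$.

\emph{Step 2: proof of} (a). Note that $f_\kappa=\kappa^{-\nu-1}e^{-\sk L}D_\kappa\chi$. For $\kappa\in[\bar\kappa/2,\bar\kappa]$, with $\bar\kappa$ small, the bounds in (a) thus follow from \eqref{weight} and \eqref{calculus}. Step~1 extends the bound on $\norm{f_\kappa}_*$ to all $\kappa\leq\bar\kappa$. Next, $\Lambda^j\cR=\Lambda_y^j\cR$ is bounded from $\cH_*$ to $\cH$. Commuting $\Lambda^j$ through $\cZ_\kappa$ in \eqref{RG}, we get
\[
\norm{\Lambda^jf_{\kappa/2}}\leq C\kappa^\gamma\norm{\Lambda^jf_\kappa}+C_j\Bigl(\norm{f_\kappa}_*+\sum_{i<j}\norm{\Lambda^if_\kappa}\Bigr),
\]
where the first constant does not depend on $j$. We take $C\bar\kappa^\gamma\leq\frac12$ and conclude by induction on $j$. The integral defining $L^{-1}\chi$ converges because $\nu>1$.

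\emph{Step 3: proof of} (b). By \eqref{weight}, $e^{-tL}\chi$ decays exponentially in $y$, locally uniformly in $t$. We may therefore test the heat equation against $\Psi_\omega$. The function $T\Psi_\omega$ is $\Phi$ times a polynomial of degree less than $\ell$, so by \eqref{moments}
\begin{equation}\label{test}
\ip{\Psi_\omega}{e^{-tL}\chi}=\ip{\Psi_\omega}{\chi}-\int_0^t\ip{(I+K)\Psi_\omega}{e^{-sL}\chi}\,ds .
\end{equation}
Let $s=\kappa^{-2}$ with $\kappa\leq\bar\kappa/2$, and put $w(y)=\norm{f_\kappa(y,\cdot)}_{L^2(\Xi)}$. By (a), the term containing $K$ is $\cO(\kappa^{\nu+1})=\cO(\kappa^{2+\gamma})$. By the pointwise bound \eqref{fibre} and scaling,
\[
\int_X\abs{I\Psi_\omega}\,\abs{e^{-sL}\chi}\,dx\leq C\kappa^{2+\gamma}\sum_{\alpha\ \rm ext}\int_Y\jap y^\ell\abs{y^\alpha}^{-2-\gamma}w(y)\,dy .
\]
By H\"older's inequality each integral on the right is at most
\[
\norm{\abs{y^\alpha}^{-1}f_\kappa}^{3/4}\,\norm{f_\kappa}_*^{1/4}\,
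\bigl\lVert\jap y^\ell\abs{y^\alpha}^{-5/4-\gamma}e^{-\jap y/4}\bigr\rVert_{L^2(Y)} .
\]
The last factor is finite since $\gamma<\frac14$. The first is bounded by \eqref{hardy}, because $f_\kappa=2^{\nu+1}D_{1/2}\,e^{-3L^{(2\kappa)}}f_{2\kappa}$ and $L^{(2\kappa)}\geq cP_y^2$. Hence the integrand in \eqref{test} is $\cO(s^{-1-\gamma/2})$, even with absolute values under the integral over $X$. Fubini's theorem gives (b).

\emph{Step 4: proof of} (c) \emph{and} (d). Scaling shows that $\ip{\Psi_\omega}{f_\kappa}=\ip{\Psi_\omega}{e^{-L/\kappa^2}\chi}$. Hence $\ip{\Psi_\omega}{f_0}=m(\omega)$. Since $f_0=\cR^\infty f_0$, formula \eqref{Rinf} gives $f_0=u_0\otimes\Phi$, whatever the starting value of $\kappa$. The first estimate in \eqref{conv}, with starting values in $[\bar\kappa/2,\bar\kappa]$, proves (c).

The functions $(\omega\cdot y)^\ell$ span the homogeneous polynomials of degree $\ell$. By the definition of $\ell$ there is thus $f\in C_c^\infty(X)\cap\cH$ with $\cR^\infty f\neq0$. Take $\chi=\kappa^{\nu+1}D_\kappa^{-1}f$. Then $f_\kappa=e^{-P_y^2}\Pi f+Z_\kappa(1)f$, and $\cR^\infty e^{-P_y^2}\Pi f=\cR^\infty f$ by \eqref{moments} and \eqref{Rinf}. The second estimate in \eqref{conv} shows that $f_0=\cR^\infty f+\cO(\kappa^{\gamma/2})$, which is nonzero for small $\kappa$.
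\end{proof}

The next result takes the place of the Jensen--Kato expansion.

\begin{prop}\label{prop-dens}
There is $E_0>0$ such that the spectral measure of $\chi$ with respect to $L$ is absolutely continuous on $[0,E_0]$. Its density $\rho$ is smooth on $(0,E_0]$, and for all $j\geq0$
\begin{equation}\label{dens}
\Bigl\lvert\frac{d^j}{dE^j}\bigl(\rho(E)-\rho_0E^\nu\bigr)\Bigr\rvert\leq C_jE^{\nu-j+\gamma/8},\qquad
\rho_0=\frac1{2(2\pi)^d}\int_{S^{d-1}}\abs{m(\omega)}^2\,d\omega .
\end{equation}
\end{prop}

\begin{proof}
There is no atom at zero, since $L\geq cT$. By Lemma~\ref{lem-res}, for small $\kappa$ the pair $R_\kappa$, $-\Lambda$ satisfies the hypotheses of Proposition~\ref{JMP} on $J=(\frac1{10},\frac9{10})$, with constants independent of $\kappa$. We apply that proposition to $f_\kappa$, use Proposition~\ref{prop-heat}(a), and change the spectral variable from $(1+s)^{-1}$ to $s$. It follows that the spectral measure of $f_\kappa$ with respect to $\sk L$ has a density $\sigma_\kappa$ on $[\frac14,4]$, and that each derivative of $\sigma_\kappa$ is bounded uniformly in $\kappa$. By the definition of $f_\kappa$, the density $\rho$ exists and
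\begin{equation}\label{sigma}
\sigma_\kappa(s)=\kappa^{-2\nu}e^{-2s}\rho(\kappa^2s).
\end{equation}
By Plancherel's theorem, the spectral density of $u_0$ with respect to $P_y^2$ is $\sigma_0(s)=\rho_0e^{-2s}s^\nu$.

Take $\zeta\in C_c^\infty((\frac14,4))$ equal to one near $s=1$, and consider
\[
\Delta_\kappa(\tau)=\int e^{i\tau s}\zeta(s)\bigl(\sigma_\kappa(s)-\sigma_0(s)\bigr)\,ds .
\]
Proposition~\ref{prop-heat}(c) and \eqref{calculus} give $\abs{\Delta_\kappa(\tau)}\leq C\kappa^{\gamma/2}\jap\tau^3$. Integration by parts gives $\abs{\Delta_\kappa(\tau)}\leq C_j\jap\tau^{-j}$ for every $j$. Taking geometric means, we get $\abs{\Delta_\kappa(\tau)}\leq C_j\kappa^{\gamma/4}\jap\tau^{-j}$ for every $j$. Thus each derivative of $\sigma_\kappa-\sigma_0$ at $s=1$ is $\cO(\kappa^{\gamma/4})$. In view of \eqref{sigma} this is \eqref{dens} at $E=\kappa^2$.
\end{proof}

It remains to produce regular operators.

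\begin{lem}\label{lem-reg}\
\begin{enumerate}[\rm(a)]
\item There is an admissible $K_*$ such that $H_0+K_*$ is regular. In particular, the negative spectrum of $H_0$ consists of finitely many eigenvalues of finite multiplicity.
\item If $K$ is admissible, and $H_0+K$ is nonnegative and has no eigenvalue at zero, then $H_0+K$ is regular.
\item If $H_0\geq0$, then $H_0+e^{-\abs x^2}\geq cT_0$ for some $c>0$.
\item Let $K_\lambda$ be admissible with uniform bounds, and $\norm{K_\lambda-K_0}\leq C\abs\lambda$. If $H_0+K_0$ is regular, then so is $H_\lambda+K_\lambda$ for small $\lambda$, with a uniform constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dot\cH$ be the completion of $H^1(X)\cap\cH$ in the norm $T_0[f]^{1/2}$. Since $d\geq3$, it is a space of functions, contained in $(\dot H^1(Y)\otimes\Phi_0)\oplus\Pi_0^\perp H^1(X)$. The functionals $\ip\chi\cdot$, $\chi\in\cE$, are continuous on $\dot\cH$ by \eqref{hardy}. They separate points, so they are dense in the dual space.

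(a) Put $c=\varepsilon/(1+\varepsilon)$. By Assumption~\ref{A2}(2), for every $\eta>0$ there is a finite rank operator $K'\geq0$ with $H_0\geq cT_0-\eta-K'$. We apply Lemma~\ref{lem-split} with $Q=I_0$, choosing first $r$ and then $\eta$ small. This gives $H_0[f]+K'[f_>]\geq\frac c2T_0[f]$. The form $f\mapsto K'[f_>]$ is a finite sum of squared moduli of continuous functionals on $\dot\cH$. Approximating these by vectors from $\cE$, we obtain $H_0+K_*\geq\frac c4T_0$.

(b), (c) Let $Q$ denote $H_0+K$ or $H_0+e^{-\abs x^2}$. This is a nonnegative bounded form on $\dot\cH$, and $Q+K_*\geq\frac c4T_0$. Suppose that $T_0[f_j]=1$ and $Q[f_j]\to0$, and let $\psi\in\dot\cH$ be a weak limit point of the $f_j$. Then $K_*[\psi]\geq\frac c4$, so $\psi\neq0$, and $Q[\,\cdot\,,\psi]=0$ by the Cauchy--Schwarz inequality. In case (c) this forces $\int e^{-\abs x^2}\abs\psi^2dx=0$, a contradiction. In case (b) we get $(H_0+K_*)[\,\cdot\,,\psi]=\ip{\cdot}{\chi}$ with $\chi=(K_*-K)\psi\in\cE$. This equation has only one solution in $\dot\cH$. Hence $\psi=(H_0+K_*)^{-1}\chi$, which lies in the domain of $H_0$ by Proposition~\ref{prop-heat}(a). So zero is an eigenvalue of $H_0+K$, again a contradiction.

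(d) The differences $H_\lambda-H_0$ and $T_\lambda-T_0$ are bounded by $C\abs\lambda(T_\lambda+1)$ in the sense of forms. Hence $H_\lambda+K_\lambda\geq c'T_\lambda-C\abs\lambda$ for some $c'>0$ and small $\lambda$. Apply Lemma~\ref{lem-split} with $Q=I_\lambda+K_\lambda$, $K'=0$, and a fixed small $r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{The SLFG formula}\label{sec-SLFG}

Choose $e_0>0$ such that $H_0$ has no spectrum in $[-2e_0,0)$, and let $\cP_\lambda$ be the spectral projection of $H_\lambda$ for $(-\infty,-e_0]$. By Lemma~\ref{lem-reg}(a) and regular perturbation theory, it has finite rank and $\norm{\cP_\lambda-\cP_0}\leq C\abs\lambda$. It is admissible with uniform bounds, by the Combes--Thomas argument with radial weights. We put
\[
\Hh_\lambda=H_\lambda+\mu\cP_\lambda,
\]
with a fixed $\mu$ so large that $\Hh_\lambda\geq1$ on the range of $\cP_\lambda$. Then $\Hh_0\geq0$ and $\ker\Hh_0=\ker H_0$.

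\begin{assumption}\label{A3}
Zero is a simple eigenvalue of $H_0$ in $\cH$, with normalized eigenfunction $\psi_0$.
\end{assumption}

By elliptic regularity all derivatives of $\psi_0$ are bounded. Let $\chi\in\cE$ be the multiple of $e^{-\abs x^2}\psi_0$ for which $\ip\chi{\psi_0}=1$. By Lemma~\ref{lem-reg}(b) and (d), the operators
\[
L_\lambda=\Hh_\lambda+\proj\chi
\]
are regular, uniformly in $\lambda$. We write $m_\lambda$ and $\rho_\lambda$ for the corresponding functions from Section~\ref{sec-exp}, with $\rho_\lambda=0$ on $(-\infty,0]$. Define
\[
F(z,\lambda)=1-\ip\chi{(L_\lambda-z)^{-1}\chi},\qquad
\phi_\lambda=L_\lambda^{-1}\chi,\qquad
a=\norm{\phi_\lambda}^2,\qquad b=1-\ip\chi{\phi_\lambda}.
\]
Then $\phi_0=\psi_0$, and
\begin{equation}\label{SLFG}
\ip\chi{(\Hh_\lambda-z)^{-1}\chi}=\frac1{F(z,\lambda)}-1,\qquad \Hh_\lambda\phi_\lambda=b\chi .
\end{equation}
The first identity follows from the second resolvent equation. It is a rank one version of the Schur--Livsic--Feshbach--Grushin (SLFG) formula used in \cite{JN,EJK}. Finally, put
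\begin{equation}\label{M}
M(\omega)=\frac1{\ell!}\int_X(\omega\cdot y)^\ell\,\Phi_0(\xi)\,I_0(x)\,\psi_0(x)\,dx,\qquad
\beta=\frac d{d\lambda}\ip{\psi_0}{H_\lambda\psi_0}\Big|_{\lambda=0}.
\end{equation}
Below, $p$ denotes a positive exponent which is decreased finitely many times.

\begin{lem}\label{lem-cont}
The integral in \eqref{M} converges absolutely, and
\[
\norm{\phi_\lambda-\psi_0}+\sup_\omega\abs{m_\lambda(\omega)+M(\omega)}\leq C\abs\lambda^p,\qquad
b=\beta\lambda+\cO(\abs\lambda^{1+p}).
\]
\end{lem}

\begin{proof}
At $\lambda=0$ the operator $K=\mu\cP_0+\proj\chi$ satisfies $K\psi_0=\chi$. So \eqref{m} gives $m_0=-M$, including the absolute convergence.

We have $\norm{(L_\lambda-L_0)f}\leq C\abs\lambda\norm f_{H^1}$, and $e^{-tL_0}\chi$ is bounded in $H^1$. By Duhamel's formula and Proposition~\ref{prop-heat}(a),
\[
\norm{e^{-tL_\lambda}\chi-e^{-tL_0}\chi}\leq C\min\bigl\{\abs\lambda t,\ \jap t^{-(\nu+1)/2}\bigr\}.
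\]
Integration in $t$ gives the estimate for $\phi_\lambda$. The same bound shows that the difference $f$ of the vectors $f_\kappa$ belonging to $L_\lambda$ and to $L_0$ satisfies $\norm f\leq C\abs\lambda\kappa^{-\nu-3}$. Since $\norm{e^{\jap y/2}f}^2\leq\norm f\,\norm f_*$, Proposition~\ref{prop-heat}(a) and (b) imply
\[
\abs{m_\lambda(\omega)-m_0(\omega)}\leq C\bigl(\kappa^\gamma+\abs\lambda+(\abs\lambda\kappa^{-\nu-3})^{1/2}\bigr).
\]
We take for $\kappa$ a small power of $\abs\lambda$. Finally, $b=\ip{\Hh_\lambda\psi_0}{\phi_\lambda}$ by \eqref{SLFG}. Since $\norm{\Hh_\lambda\psi_0}+\norm{\cP_\lambda\psi_0}\leq C\abs\lambda$, we get $b=\ip{\psi_0}{H_\lambda\psi_0}+\cO(\abs\lambda^{1+p})$.
\end{proof}

As $\nu\geq\frac32$, Proposition~\ref{prop-dens} gives $\abs{\rho_\lambda^{(j)}(E)}\leq CE^{3/2-j}$ for $j=0,1,2$ and $0<E\leq E_0$. So $\rho_\lambda'$ is H\"older continuous with exponent $\frac12$ on $(-\infty,E_0]$, uniformly in $\lambda$. By Privalov's theorem on Cauchy integrals, $F(\cdot,\lambda)$ extends to a $C^1$ function on the closed half-disc $\abs z\leq E_0/2$, $\im z\geq0$, and there
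\begin{equation}\label{F}
F(0,\lambda)=b,\qquad \partial_zF(z,\lambda)=-a+\cO(\abs z^{1/2}),\qquad \im F(E,\lambda)=-\pi\rho_\lambda(E).
\end{equation}
By Lemma~\ref{lem-cont}, $a=1+\cO(\abs\lambda^p)$ and $b=\cO(\lambda)$. Hence $\re F(\cdot,\lambda)$ has exactly one zero $x_0(\lambda)$ in a fixed small interval around the origin, and
\begin{equation}\label{x0}
x_0(\lambda)=\frac ba\bigl(1+\cO(\abs b^{1/2})\bigr).
\end{equation}
We define
\begin{equation}\label{Gamma}
\Gamma(\lambda)=\frac\pi a\,\rho_\lambda(x_0(\lambda)).
\end{equation}
Let $\mathsf C_\lambda$ be the probability measure with density $\pi^{-1}\Gamma/((E-x_0)^2+\Gamma^2)$ if $\Gamma>0$, and the unit mass at $x_0$ if $\Gamma=0$.

\begin{lem}\label{lem-lorentz}
Let $\mathsf m_\lambda$ be the spectral measure of the unit vector $a^{-1/2}\phi_\lambda$ with respect to $\Hh_\lambda$. The total variation of $\mathsf m_\lambda-\mathsf C_\lambda$ is at most $C\abs{x_0(\lambda)}^{1/4}$.
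\end{lem}

\begin{proof}
If $b=0$, then $\Hh_\lambda\phi_\lambda=0$ and the two measures coincide. Let $b\neq0$, so that $x_0\neq0$. By \eqref{SLFG}, away from the origin $\mathsf m_\lambda$ equals $b^2a^{-1}E^{-2}$ times the spectral measure of $\chi$ with respect to $\Hh_\lambda$. By \eqref{F} and \eqref{Gamma},
\begin{equation}\label{linear}
F(z,\lambda)=-a(z-x_0+i\Gamma)\bigl(1+\cO(\abs{x_0}^{1/2})\bigr)
\end{equation}
for $\abs{z-x_0}\leq\abs{x_0}/2$ and $\im z\geq0$.

If $\Gamma=0$, then \eqref{SLFG} and \eqref{linear} show that the spectral measure of $\chi$ has an atom of mass $a^{-1}(1+\cO(\abs{x_0}^{1/2}))$ at $x_0$. By \eqref{x0}, $\mathsf m_\lambda(\{x_0\})=1+\cO(\abs{x_0}^{1/2})$, as required.

If $\Gamma>0$, then $x_0>0$ and $\Gamma\leq Cx_0^{3/2}$. Consider the interval $\abs{E-x_0}\leq x_0^{-1/4}\Gamma$. On it
\[
E=x_0\bigl(1+\cO(x_0^{1/4})\bigr),\qquad
\rho_\lambda(E)=\rho_\lambda(x_0)+\cO(x_0^{1/2}\abs{E-x_0})=\frac{a\Gamma}\pi\bigl(1+\cO(x_0^{1/4})\bigr),
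\]
however small $\Gamma$ may be. Therefore $\mathsf m_\lambda$ has on this interval the density
\[
\frac{b^2}{aE^2}\,\frac{\rho_\lambda(E)}{\abs{F(E,\lambda)}^2}
=\frac1\pi\,\frac\Gamma{(E-x_0)^2+\Gamma^2}\,\bigl(1+\cO(x_0^{1/4})\bigr).
\]
The mass of $\mathsf C_\lambda$ outside the interval is $\cO(x_0^{1/4})$. Both measures have total mass one, so the same is true for $\mathsf m_\lambda$. This last step is Hunziker's argument \cite{Hu}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec-main}

Recall that $\nu=\ell+d/2-1$, which equals $\ell+(3n-5)/2$ for $n$ clusters in $\bR^3$.

\begin{thm}\label{main}
Let Assumptions~\ref{A1}, \ref{A2} and~\ref{A3} hold. There are $p>0$ and $C$ such that for every sufficiently small real $\lambda$ there exist $x_0(\lambda)\in\bR$ and $\Gamma(\lambda)\geq0$ with
\[
\sup_{t\geq0}\,\bigl\lvert\ip{\psi_0}{e^{-itH_\lambda}\psi_0}-e^{-it(x_0(\lambda)-i\Gamma(\lambda))}\bigr\rvert\leq C\abs\lambda^p .
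\]
With $M$ and $\beta$ given by \eqref{M}, we have $x_0(\lambda)=\beta\lambda+\cO(\abs\lambda^{1+p})$ and
\begin{equation}\label{FGR}
\Gamma(\lambda)=\bigl(\Gamma_0+\cO(\abs\lambda^p)\bigr)\max\{x_0(\lambda),0\}^\nu,\qquad
\Gamma_0=\frac\pi{2(2\pi)^d}\int_{S^{d-1}}\abs{M(\omega)}^2\,d\omega .
\end{equation}
If $\Gamma(\lambda)=0$, then $x_0(\lambda)$ is an eigenvalue of $H_\lambda$.
\end{thm}

\begin{proof}
Define $x_0$ and $\Gamma$ as in Section~\ref{sec-SLFG}. We have $\norm{a^{-1/2}\phi_\lambda-\psi_0}+\norm{\cP_\lambda\psi_0}\leq C\abs\lambda^p$, and $\Hh_\lambda=H_\lambda$ on the kernel of $\cP_\lambda$. By Lemma~\ref{lem-lorentz}, the spectral measure of $\psi_0$ with respect to $H_\lambda$ therefore differs from $\mathsf C_\lambda$ by $\cO(\abs\lambda^p)$ in total variation. This proves the last assertion, and taking Fourier transforms gives the decay law. The formula for $x_0$ follows from \eqref{x0} and Lemma~\ref{lem-cont}. Formula \eqref{FGR} follows from \eqref{Gamma}, \eqref{dens} and Lemma~\ref{lem-cont}.
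\end{proof}

For ground states we can also verify Assumption~\ref{A3} and show that $\Gamma_0\neq0$. No sign condition on the potentials is needed.

\begin{thm}\label{ground}
Let Assumptions~\ref{A1} and~\ref{A2} hold with $\cH=L^2(X)$, and let $H_0\geq0$.
\begin{enumerate}[\rm(a)]
\item If $H_\lambda$ has negative spectrum for a sequence of values $\lambda\to0$, then zero is an eigenvalue of $H_0$.
\item If zero is an eigenvalue of $H_0$, then it is simple, and Theorem~\ref{main} holds with $\Gamma_0>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Otherwise Lemma~\ref{lem-reg}(b) and (d), with $K=0$, would give $H_\lambda\geq0$ for all small $\lambda$.

(b) By the Perron--Frobenius theorem the eigenvalue is simple, and we may take $\psi_0>0$. Regard $q=e^{-\abs x^2}$ as an additional external potential, with $X^\alpha=X$. By Lemma~\ref{lem-reg}(c), Proposition~\ref{prop-heat} applies to $L=H_0+q$, with $I=I_0+q$ and $K=0$. Here $\ell=0$, so $m$ and $M$ do not depend on $\omega$. Since $L\psi_0=q\psi_0\in\cE$, formula \eqref{m} gives
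\[
m(q\psi_0)=\ip{\Phi_0}{q\psi_0}-\ip{(I_0+q)\Phi_0}{\psi_0}=-M .
\]
By Proposition~\ref{prop-heat}(d) there is $\chi_1\in C_c^\infty(X)$ with $m(\chi_1)\neq0$, and $\abs{\chi_1}\leq Cq\psi_0$ for some $C$. The semigroup $e^{-tL}$ preserves positivity, and $\Phi_0>0$. Hence
\[
0<\abs{m(\chi_1)}=\lim_{t\to\infty}\abs{\ip{\Phi_0}{e^{-tL}\chi_1}}\leq C\lim_{t\to\infty}\ip{\Phi_0}{e^{-tL}q\psi_0}=-CM .\qedhere
\]
\end{proof}

The first corollary is the many-body counterpart of the result of \cite{EJK}. It applies to $N-1\geq2$ particles moving around a fixed centre in a magnetic field, in which case $d-2=3N-5$.

\begin{cor}\label{magnetic}
In the situation of Theorem~\ref{ground}\textup{(b)}, let $\Xi=\{0\}$ and $W=0$, and suppose that $A$ is not a gradient. Then
\[
\tilde b=\inf_{\vartheta\in C_c^\infty(X;\bR)}\int_X\abs{A-\nabla\vartheta}^2\,\abs{\psi_0}^2\,dx>0,
\]
and, as $\lambda\to0$,
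\[
x_0(\lambda)=\tilde b\,\lambda^2\bigl(1+\cO(\abs\lambda^p)\bigr),\qquad
\Gamma(\lambda)=\Gamma_0\,\tilde b^{\,d/2-1}\abs\lambda^{d-2}\bigl(1+\cO(\abs\lambda^p)\bigr).
\]
\end{cor}

\begin{proof}
Take $\psi_0>0$. Here $\cP_\lambda=0$. The minimum of $L_\lambda[f]$ under the constraint $\ip\chi f=1$ is $\ip\chi{\phi_\lambda}^{-1}$. Hence the minimum of $H_\lambda[f]$ under this constraint is $b/(1-b)$. Write $H_\lambda=H_0+\lambda Q+\lambda^2\abs A^2$ with $Q=-A\cdot P-P\cdot A$, and $f=\psi_0+\lambda g$ with $\ip\chi g=0$. Since $\psi_0$ is real, $Q[\psi_0]=0$. The forms $Q$ and $\abs A^2$ satisfy \eqref{Tbound}, so
\[
H_\lambda[f]=\lambda^2\Bigl(\cF[g]+\cO(\abs\lambda)\bigl(1+T_0[g]\bigr)\Bigr),\qquad
\cF[g]=H_0[g]+2\re\ip g{Q\psi_0}+\norm{A\psi_0}^2 .
\]
For such $g$ we have $H_0[g]=L_0[g]\geq cT_0[g]$. It follows that $b=\lambda^2\inf\cF+\cO(\abs\lambda^3)$. Adding a multiple of $\psi_0$ to $g$ does not change $\cF[g]$, so the constraint on $g$ can be dropped.

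The functions $g=(\eta+i\vartheta)\psi_0$ with real $\eta,\vartheta\in C_c^\infty(X)$ are dense in $H^1$. Using $\psi_0Q\psi_0=i\dv(A\psi_0^2)$ and integrating by parts, we find
\[
\cF[g]=\int_X\bigl(\abs{\nabla\eta}^2+\abs{A-\nabla\vartheta}^2\bigr)\psi_0^2\,dx .
\]
Thus $\inf\cF=\tilde b$. If $\tilde b=0$, then $A$ is a limit of gradients in $L^2_{\rm loc}$, hence a gradient. The asymptotic formulas follow from \eqref{x0} and \eqref{FGR}.
\end{proof}

For three identical bosons no spectral hypothesis remains.

\begin{cor}\label{three}
Let $v$ be an even function on $\bR^3$ which is negative somewhere and satisfies the bounds in Assumption~\ref{A1}\textup{(1)} with $\delta>3$. For three particles of equal mass put $H(g)=P^2+g\sum_{i<j}v(x_i-x_j)$, and let $g_3$ be the largest $g$ with $H(g)\geq0$. Then zero is a simple eigenvalue of $H(g_3)$, and Theorem~\ref{main} applies to $H_\lambda=H((1-\lambda)g_3)$. As $\lambda\downarrow0$,
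\[
x_0(\lambda)=\norm{\nabla\psi_0}^2\lambda\,\bigl(1+\cO(\lambda^p)\bigr),\qquad
\Gamma(\lambda)=\frac{\abs M^2}{128\pi^2}\,x_0(\lambda)^2\bigl(1+\cO(\lambda^p)\bigr),\qquad M\neq0 .
\]
\end{cor}

\begin{proof}
Let $g_2$ be the largest $g$ for which the two-body operator is nonnegative. At $g=g_2$ all three pairs have a zero resonance and no negative spectrum. By the Efimov effect \cite{Ta}, $H(g_2)$ then has negative eigenvalues. Hence $g_3<g_2$, and $g_3>0$ by \eqref{hardy}. By the HVZ theorem, Assumption~\ref{A2} holds with $\Xi=\{0\}$, $d=6$ and $1+\varepsilon=g_2/g_3$. Now apply Theorem~\ref{ground} with $W=-V$, and note that $\beta=-\ip{\psi_0}{V\psi_0}=\norm{\nabla\psi_0}^2$ and $\abs{S^5}=\pi^3$.
\end{proof}

Our last result gives the leading term of the Jensen--Kato asymptotics \cite{JK,Je} at a many-cluster threshold.

\begin{thm}\label{decay}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and suppose that zero is not an eigenvalue of $H_0$. For $\chi\in\cE$ the limit
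\[
m(\omega)=\lim_{t\to\infty}\ip{\Psi_\omega}{e^{-tH_0}(1-\cP_0)\chi}
\]
exists, and near zero the spectral measure of $\chi$ with respect to $H_0$ has a density which satisfies \eqref{dens}. If $\zeta\in C_c^\infty(\bR)$ equals one near zero and is supported in a sufficiently small neighbourhood of zero, then
\[
\ip\chi{e^{-itH_0}\zeta(H_0)\chi}=\nu!\,\rho_0\,(it)^{-\nu-1}+\cO(t^{-\nu-1-\gamma/8})\quad\text{as $t\to\infty$},
\]
where $\nu!=\int_0^\infty s^\nu e^{-s}ds$. There are $\chi\in C_c^\infty(X)\cap\cH$ with $\rho_0>0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-reg}(b), $L=\Hh_0$ is regular, and near zero it has the same spectral measure as $H_0$. Propositions~\ref{prop-heat} and~\ref{prop-dens} thus give everything except the large time formula. The Fourier transform of $\zeta(E)E_+^\nu$ is $\nu!\,(it)^{-\nu-1}$, up to a rapidly decreasing function. We decompose the remainder $\zeta(E)(\rho(E)-\rho_0E^\nu)$ into smooth pieces supported where $E$ is comparable to $2^{-i}$. By \eqref{dens} and integration by parts, the $i$-th piece contributes at most $C_j2^{-i(\nu+1+\gamma/8)}\jap{2^{-i}t}^{-j}$ for every $j$. Summation over $i$ completes the proof.
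\end{proof}

\begin{rem}
For one particle in the odd sector we have $d=3$ and $\ell=1$, and \eqref{FGR} becomes $\Gamma=(c_0+o(1))\,x_0^{3/2}$ with $c_0=\frac1{12\pi}\abs{\int xV\psi_0\,dx}^2$. This agrees with the orders $\lambda^{3/2}$ and $\abs\lambda^3$ found in \cite{JN} and \cite{EJK}. In the notation of \cite{EJK} it corresponds to $\beta_{-1}=c_0\tilde b^2$, which differs from the value stated there by $c_0\ip{\psi_0}{YG_0Y\psi_0}^2$.
\end{rem}

\begin{rem}
For excited states, and in sectors with $\ell\geq1$, we do not prove that $\Gamma_0\neq0$. If $\Gamma_0=0$, the decay law still holds, and \eqref{FGR} is an upper bound on the width. We have not optimized $p$. Our hypotheses exclude Coulomb forces, virtual levels in subsystems, and the exchange of identical particles between a composite cluster and the remaining particles.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Comments on the commutator estimates}\label{app}

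The commutator calculations in Lemma~\ref{lem-res} are justified as follows. The domain of $L$ is $H^2(X)\cap\cH$. The dilation group acts continuously on this space and $B$ is bounded on it, so $e^{is\Lambda}$ acts continuously on it as well. The Schwartz functions in $\cH$ form a core for the generator of this action. The iterated commutators in Lemma~\ref{lem-negl}, computed on this core, are bounded from $H^2$ to $L^2$. Hence $s\mapsto e^{-is\Lambda}Le^{is\Lambda}$ is smooth with values in the bounded operators from $H^2\cap\cH$ to $\cH$. The formulas for $\ad^jR_\kappa$ follow by differentiating the resolvent; see also \cite[Chapters~5 and~6]{ABG}.

In Proposition~\ref{prop-dens} we used the following case of the multiple commutator theorem of Jensen, Mourre and Perry \cite[Theorem~2.2]{JMP}.

\begin{prop}\label{JMP}
Let $R$ and $\Lambda$ be self-adjoint, with $R$ bounded. Suppose that $s\mapsto e^{-is\Lambda}Re^{is\Lambda}$ is smooth, with $\norm{\ad^jR}\leq a_j$ for all $j\geq0$. Suppose also that, for an open interval $J$ and some $c>0$,
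\[
\mathbf 1_J(R)\,i[R,\Lambda]\,\mathbf 1_J(R)\geq c\,\mathbf 1_J(R).
\]
Then for every compact interval $J'\subset J$ and every $j\geq1$
\[
\norm{\jap\Lambda^{-j}(R-z)^{-j}\jap\Lambda^{-j}}\leq C_j,\qquad \re z\in J',\ \im z\neq0 .
\]
Consequently, the spectral measure of any $f\in\bigcap_jD(\Lambda^j)$ has a smooth density on $J'$, whose $j$-th derivative is bounded by $j!\,C_{j+1}\norm{\jap\Lambda^{j+1}f}^2$. The constants $C_j$ depend only on $c$, $J$, $J'$ and the sequence $(a_j)$.
\end{prop}

The assertion on the constants follows from the statement for a single pair. Indeed, if the constants were unbounded along a sequence of pairs $(R_i,\Lambda_i)$ with the same data, then the pair $(\bigoplus_iR_i,\bigoplus_i\Lambda_i)$ would satisfy the hypotheses and violate the conclusion.

\end{document}
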